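# Sensitivity to Higgs Pseudo-Observables in Drell–Yan-type ZH Production to All Orders in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pseudo-observable ratio $\epsilon_{ZZ}/\kappa_{ZZ}$ can be extracted from $pp\to Z^*X\to Z(\ell^+\ell^-)HX$ without any QCD prediction. The method rests on an angular sum rule that is linear in this ratio. At leading electroweak order, it holds to all orders in QCD and for arbitrary parton distributions. We characterize all observables with this independence, for any known acceptance, and construct the optimal one. For a signal-only benchmark of $10^5$ events at $\sqrt s=13$ TeV, we bound the expected 95% confidence level interval analytically by $|\epsilon_{ZZ}/\kappa_{ZZ}|<0.0065$, provided the virtual $Z$ keeps at least 80% of its Born-level spin alignment. A recent NLO analysis of the total rate in this benchmark obtained $-0.026<\epsilon_{ZZ}<0.383$ with $\kappa_{ZZ}$ fixed.

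## 1 Introduction

Since the Higgs boson was discovered, the Lorentz structure of its couplings has become a precision test of the Standard Model (SM). Heavy new particles would alter this structure. Their effects can be described by an Effective Field Theory (EFT) or by Higgs pseudo-observables (HPO) [1, 2].

The process $pp\to ZH$ is sensitive to the pseudo-observable $\epsilon_{ZZ}$, which multiplies $HZ_{\mu\nu}Z^{\mu\nu}$. Chennit and Mohamed-Meziani [3] simulated it at next-to-leading order (NLO) in QCD. From the total cross section they obtained

$$-0.026<\epsilon_{ZZ}<0.383\qquad(95\%\ \text{CL}).\tag{1.1}$$

More accurate and more differential treatments exist. Anomalous couplings have been included at NNLO [4] and matched to parton showers [5]. The lepton angular distribution was analyzed in [6–9], and CMS uses it in optimized observables [10]. The closest work to ours is the method of moments of Banerjee et al. [7, 8], which combines Born-level angular coefficients with simulation. These approaches convert data into couplings through a calculation of the hadronic production at some finite order.

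In this work we remove that calculation for all amplitudes in which the $ZH$ pair comes from one virtual $Z$. We obtain three results:

1. An exact sum rule, Eq. (3.5), which gives $\epsilon_{ZZ}/\kappa_{ZZ}$ as a ratio of two sums over events.
2. A characterization of all observables that need no QCD input, together with the optimal one.
3. An analytic bound on the expected interval, about 30 times narrower than (1.1).

To our knowledge these results are new. They use the familiar Drell–Yan factorization of Higgsstrahlung [11, 12] and standard semiparametric statistics [13]. The latter was recently applied to parton distributions in deep inelastic scattering [14]. We perform no simulation, and our numbers are idealized projections based on the cross sections of [3].

Section 2 sets up the framework and Section 3 constructs the observables. Section 4 derives the sensitivity, and Section 5 concludes.

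## 2 Effective Field Theory and Higgs Pseudo-Observables Framework

We use the normalization of the HiggsPO model [2], with which the samples of [3] were generated:

$$\mathcal L=\kappa_{ZZ}\frac{m_Z^2}{v}HZ_\mu Z^\mu-\frac{\epsilon_{ZZ}}{2v}HZ_{\mu\nu}Z^{\mu\nu},\qquad \epsilon\equiv\frac{\epsilon_{ZZ}}{\kappa_{ZZ}}.\tag{2.1}$$

The couplings are real. We work at leading electroweak order, with narrow final-state $Z$ and Higgs bosons and massless leptons.

Let $q$ be the momentum of the $ZH$ system and $Q=m_{ZH}$. In its rest frame the $Z$ has direction $\mathbf n$ and energy $\gamma m_Z$. Energy conservation gives

$$r\equiv\frac{Q}{m_Z}=\gamma+\sqrt{\gamma^2+d},\qquad d=\frac{m_H^2}{m_Z^2}-1=0.8791,\tag{2.2}$$

for $m_H=125$ GeV and $m_Z=91.188$ GeV. The lepton direction $\boldsymbol\ell$ is measured in the $Z$ rest frame, reached by a boost along $\mathbf n$.

Let $J^\mu$ be the exact hadronic matrix element for $pp\to Z^*X$, including the propagator. Let $e$ be the polarization vector of the final $Z$. The amplitude is proportional to

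$$J\cdot e^*-\frac{\epsilon}{m_Z^2}\big[(q\cdot p_Z)(J\cdot e^*)-(q\cdot e^*)(p_Z\cdot J)\big].$$

First take $J=(0,\mathbf J)$. Inserting the transverse polarization vectors and the longitudinal one, $(\sqrt{\gamma^2-1},\gamma\mathbf n)$, gives the amplitudes

$$T=1-\epsilon r\gamma,\qquad L=\gamma-\epsilon r.\tag{2.3}$$

The component $J^0$ produces only longitudinal $Z$ bosons, isotropically. The spin state of the final $Z$ is therefore the three-vector

$$M\mathbf J+S\,\mathbf n,\qquad M=L\,\mathbf n\mathbf n^{\mathsf T}+T\,(1-\mathbf n\mathbf n^{\mathsf T}),\tag{2.4}$$

where $S$ is the amplitude for a $ZH$ pair of total spin zero.

Let $y$ denote $q$ together with any observed properties of $X$, such as jet momenta. Neither $\mathbf J$ nor $S$ depends on $\mathbf n$ or $\boldsymbol\ell$. At fixed $y$, phase space is the uniform measure $d\Omega$ on these two directions. Summing over the unobserved hadronic states gives

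$$d\sigma=dy\,d\Omega\ \mathrm{Tr}\big[\rho(y)K\big],\qquad K=(\mathbf n,M)^{\mathsf T}E\,(\mathbf n,M).\tag{2.5}$$

Here $(\mathbf n,M)$ is a $3\times4$ matrix. The decay tensor is $E_{ij}=\delta_{ij}-\ell_i\ell_j+iA_\ell\,\varepsilon_{ijk}\ell_k$, where $A_\ell$ is the leptonic asymmetry parameter.

The positive semidefinite $4\times4$ matrix $\rho(y)$ contains all QCD effects in production. These include parton distributions, higher orders and hadronization. We also absorb $\kappa_{ZZ}^2$ and the branching ratios into it, and **we treat $\rho(y)$ as completely unknown**.

For a conserved current, as at NLO with massless quarks, $S=0$. Allowing $S\ne0$ also covers the triangle diagrams $gg\to Z^*\to ZH$ and any other spin-zero amplitude. One example is the full lowest-order $gg\to ZH$ amplitude in the heavy-top limit [15]. The remaining parts of diagrams in which the Higgs boson couples to a quark are not covered.

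## 3 Implementation in Angular Observables

### Angular Distribution

Choose a unit vector $\mathbf z$ in the $ZH$ frame that depends only on $y$, for example the Collins–Soper axis [16]. Use coordinates in which

$$\mathbf n=(0,0,1),\quad \boldsymbol\ell=(\sin\theta,0,\cos\theta),\quad \mathbf z=(\sin\Theta\cos\varphi,\sin\Theta\sin\varphi,\cos\Theta).$$

With $P_2(x)=(3x^2-1)/2$, define

$$P=P_2(\cos\theta),\qquad \Pi=P_2(\cos\Theta),$$

$$U=\tfrac34\sin2\theta\sin2\Theta\cos\varphi,\qquad V=\tfrac34\sin^2\theta\sin^2\Theta\cos2\varphi.$$

The addition theorem for Legendre polynomials gives

$$Y\equiv U+V=P_2(\mathbf z\cdot\boldsymbol\ell)-P_2(\mathbf z\cdot\mathbf n)P_2(\mathbf n\cdot\boldsymbol\ell).\tag{3.1}$$

The functions $1,P,\Pi,P\Pi,U,V$ are orthogonal in the uniform measure. Their mean squares are $1,\frac15,\frac15,\frac1{25},\frac2{25},\frac2{25}$.

First set $S=0$. All six functions are even in $\boldsymbol\ell$, so the $A_\ell$ term drops out of their averages. The remaining weight is $\mathrm{Tr}(R\,\mathcal N)$. Here $\mathcal N=M(1-\boldsymbol\ell\boldsymbol\ell^{\mathsf T})M$, and $R$ is the real part of the spatial block of $\rho$, normalized to unit trace.

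The functions are also invariant under a joint rotation of $\mathbf n$ and $\boldsymbol\ell$ about $\mathbf z$. We may therefore replace $R$ by its average over these rotations:

$$R\to\tfrac13-\tfrac\alpha2\left(\mathbf z\mathbf z^{\mathsf T}-\tfrac13\right),\qquad \alpha=1-3\,\mathbf z\cdot R\,\mathbf z\le1.$$

QCD now enters through one number, the alignment $\alpha$. For the Collins–Soper axis, $\alpha=1-\frac32A_0$, where $A_0$ is the usual Drell–Yan coefficient. At Born level $\alpha=1$.

Direct evaluation gives

$$\mathrm{Tr}\,\mathcal N=L^2\sin^2\theta+T^2(1+\cos^2\theta),$$

$$\mathbf z\cdot\mathcal N\mathbf z=L^2\cos^2\Theta+T^2\sin^2\Theta-(L\cos\theta\cos\Theta+T\sin\theta\sin\Theta\cos\varphi)^2.$$

Expanding in the six functions, the normalized distribution is

$$p=1+aP+\alpha\,(a\Pi+b\,P\Pi+gU+hV),\tag{3.2}$$

where, with $D=L^2+2T^2$,

$$a=\frac{T^2-L^2}{D},\quad b=\frac{2L^2+T^2}{2D},\quad g=\frac{3LT}{2D},\quad h=\frac{3T^2}{2D}.$$

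At $\alpha=1$ this has the Born-level form of [7], up to the convention for $\varphi$.

### The Sum Rule

Orthogonality gives the averages at fixed $y$:

$$\langle P\rangle_y=\frac a5,\tag{3.3}$$

$$\langle\Pi\rangle_y=\frac{\alpha(T-L)(T+L)}{5D},\qquad \langle Y\rangle_y=\frac{3\alpha T(T+L)}{25D}.\tag{3.4}$$

Equation (3.3) expresses the known longitudinal fraction of the $Z$, which is the same as in $e^+e^-\to ZH$ (see, e.g., [17]).

Both moments in (3.4) receive QCD corrections. These cancel in the combination $3T\langle\Pi\rangle_y+5(L-T)\langle Y\rangle_y$, which vanishes. Since $L-T=(\gamma-1)(1+\epsilon r)$, we obtain

$$\boxed{\;3(1-\epsilon r\gamma)\,\langle\Pi\rangle_y+5(\gamma-1)(1+\epsilon r)\,\langle Y\rangle_y=0.\;}\tag{3.5}$$

Now allow $S\neq0$. Its interference with $M\mathbf J$ is odd under $\mathbf n\to-\mathbf n$, whereas $\Pi$ and $Y$ are even. The $|S|^2$ term is proportional to $\sin^2\theta$, which is orthogonal to $\Pi$ and $Y$. A spin-zero amplitude thus changes only the common normalization of the two moments.

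Equation (3.5) therefore holds for every $\rho(y)$, and it is exact in $\epsilon$. It may be integrated with any weight depending on $y$. In particular, it survives cuts on $m_{ZH}$ and $p_T(ZH)$, and vetoes on the recoiling jets.

The relation resembles the Lam–Tung relation [18], which is violated at order $\alpha_s^2$. Equation (3.5) has no such correction because it assumes nothing about the polarization of the virtual boson. Rotational covariance was used in a similar spirit for dilepton distributions in [19].

Two further consequences are useful:

- For $S=0$, the identity $b+h=1$ gives $\alpha=25\langle P\Pi+V/2\rangle_y$. The alignment can be measured without knowing $\epsilon$.
- The HPO contact terms $HZ_\mu\bar q\gamma^\mu q$ have the same structure $J\cdot e^*$ as the SM vertex. At $\epsilon=0$ they change only $\rho$, so they cannot imitate a violation of the SM sum rule.

### General Acceptance and the Optimal Observable

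Cuts on the leptons or on $p_T(Z)$ distort (3.5). Let $\eta(y,\Omega)$ be a known acceptance. Write $\mathrm{Tr}(\rho K)=\sum_j\rho_jK_j$ in real components. There are sixteen, or nine if $S=0$.

We call an observable $f(y,\Omega;\epsilon)$ *QCD-independent* if its mean at coupling $\epsilon$ vanishes for every $\rho$. This holds if and only if

$$\int d\Omega\;\eta\,f\,K_j=0\qquad\text{for all }j\text{ and almost all }y.\tag{3.6}$$

Sufficiency follows from (2.5). Necessity follows because $\rho$ can be supported on any set of $y$, and positive matrices span the Hermitian ones.

**The lepton angles are necessary.** Take $S=0$, and let $f$ and $\eta$ be independent of $\boldsymbol\ell$. Integrating over $\boldsymbol\ell$ leaves the weight

$$\mathbf n\cdot\big[T^2\,\mathrm{Tr}R+(L^2-T^2)R\big]\mathbf n.$$

The map from $R$ to the bracket has eigenvalues $D$ and $L^2-T^2$. Both are nonzero in the SM above threshold. Condition (3.6) at $\epsilon=0$ then makes $\eta f$ orthogonal to every quadratic form in $\mathbf n$, so its mean vanishes for every $\epsilon$. None of the five distributions studied in [3] can therefore supply a QCD-independent observable that detects a departure from $\epsilon=0$.

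**Construction.** Choose any positive definite trial matrix $\rho^0(y)$ and set

$$p_0=\sum_j\rho^0_jK_j,\qquad \dot p_0=\sum_j\rho_j^0\,\partial_\epsilon K_j.$$

For $T\neq0$, $p_0$ is bounded away from zero at fixed $y$, because $\mathrm{Tr}K\ge T^2$. Let $\beta_j(y)$ solve

$$\sum_j\beta_j\int d\Omega\,\eta\,\frac{K_iK_j}{p_0}=\int d\Omega\,\eta\,\frac{K_i\,\dot p_0}{p_0}.$$

These are least-squares normal equations, so a solution exists. Define

$$f_*=\frac{\dot p_0-\sum_j\beta_jK_j}{p_0}.\tag{3.7}$$

The first term is the usual optimal observable [20]. The subtraction is the efficient-score projection of [13]. The normal equations are exactly (3.6), so **$f_*$ is QCD-independent even if the trial matrix is wrong**.

**Optimality.** Let $f$ be QCD-independent and smooth in $\epsilon$, with finite variance and nonzero mean slope. Solving $\sum_{\rm events}f=0$ with $N$ events gives an estimator whose asymptotic variance is [13]

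$$N\,\delta\epsilon^2=\frac{\langle f^2\rangle}{\langle\partial_\epsilon f\rangle^2}.\tag{3.8}$$

Suppose that $\rho=\rho^0$. Differentiating (3.6), and then using (3.6) again, gives

$$\int d\Omega\,\eta\,p_0\,\partial_\epsilon f=-\int d\Omega\,\eta\,f\,\dot p_0=-\int d\Omega\,\eta\,p_0\,ff_*.$$

The Cauchy–Schwarz inequality now yields

$$N\,\delta\epsilon^2=\frac{\langle f^2\rangle}{\langle ff_*\rangle^2}\ge\frac1{\langle f_*^2\rangle},$$

with equality for $f=f_*$. A good QCD prediction for $\rho^0$ thus minimizes the variance, while a poor one introduces no asymptotic bias.

## 4 Results and discussion

We adopt the benchmark of [3], with $N=10^5$ SM signal events, $S=0$, full acceptance and no background. We take the $Z$ bosons to decay leptonically. The only dynamical numerical input is Table 1, which we read as the prediction of (2.1) at $\kappa_{ZZ}=1$.

| $\epsilon_{ZZ}$ | $\sigma$ [pb] |
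|---|---|
| $0$ | $0.7321\pm0.0015$ |
| $0.5$ | $1.7270\pm0.0033$ |
| $-0.5$ | $6.6710\pm0.0140$ |

*Table 1. NLO cross sections at 13 TeV, taken from [3].*

From here on, averages are taken in the SM, and a subscript $Q$ denotes fixed $m_{ZH}$. We write

$$D=\gamma^2+2,\qquad k=\frac{\gamma^2-1}{D},\qquad u=\frac{r\gamma}{D}.$$

Equation (2.2) gives $2\gamma^2\le r\gamma\le2\gamma^2+d/2$. Hence $\frac23\le u\le2$ and $u\ge2k$.

We assume that the mean alignment at each $Q$ satisfies $\alpha\ge\alpha_0>0$. Our reference value $\alpha_0=0.8$ corresponds to a mean $A_0\le2/15$. This value affects the projected width but does not enter the measurement.

### Total Cross Section

Table 1 gives

$$\sigma(\epsilon)=(0.7321-4.944\,\epsilon+13.868\,\epsilon^2)\ \text{pb}.$$

At fixed $y$ the rate is proportional to $L^2+2T^2=D\,[1-6u\epsilon+O(\epsilon^2)]$. The table therefore fixes one moment of the mass spectrum:

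$$6\bar u\equiv6\langle u\rangle=6.753\pm0.024.\tag{4.1}$$

The condition $\chi^2<3.84$ reproduces the end points of (1.1), to within $0.001$, if the cross-section uncertainty is 10%. With that uncertainty, the allowed set is

$$[-0.027,\,0.032]\ \cup\ [0.325,\,0.383].\tag{4.2}$$

Between the two pieces $\chi^2$ reaches 36. Reference [3] describes its uncertainty as the Monte Carlo error. That choice would instead give two pieces of half-width $0.0006$, but it presumes a normalization known to 0.2%. No rate measurement removes the second piece, because $\sigma(0.357)\simeq\sigma(0)$.

### Angular Moments

For an explicit result we use two simple solutions of (3.6), taken from (3.3) and (3.5):

$$O_1=5P-a(\epsilon),\qquad O_2=\omega\,[\,3T\,\Pi+5(L-T)Y\,],\qquad \omega=\frac{10\gamma}{(\gamma+1)D}.$$

Equations (2.3) and (3.4) give their slopes at $\epsilon=0$:

$$\langle\partial_\epsilon O_1\rangle_Q=6uk,\qquad\langle\partial_\epsilon O_2\rangle_Q=6\alpha uk.\tag{4.3}$$

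Their variances require the following uniform averages, which are symmetric under $P\leftrightarrow\Pi$:

$$\overline{P^3}=\tfrac2{35},\qquad\overline{PU^2}=\tfrac2{175},\qquad\overline{PV^2}=-\tfrac4{175},$$

$$\overline{P\Pi U^2}=\tfrac2{1225},\qquad\overline{P\Pi V^2}=\tfrac8{1225},\qquad\overline{U^2V}=\tfrac{12}{1225}.$$

Combining them with (3.2), where now $a=-k$, we find

$$\langle P^2\rangle_Q=\frac15-\frac{2k}{35},\qquad\langle\Pi^2\rangle_Q=\frac15-\frac{2\alpha k}{35},\qquad\langle P\Pi\rangle_Q=\frac{\alpha(2\gamma^2+1)}{50D},$$

$$\langle PY\rangle_Q=\langle\Pi Y\rangle_Q=\frac{3\alpha(\gamma-2)}{175D},$$

$$\langle Y^2\rangle_Q=\frac4{25}+\frac{2(1+\alpha)k}{175}+\frac{\alpha(10\gamma^2+36\gamma+23)}{1225D}.$$

**(a) Variance of $O_1$.** At $\epsilon=0$ we have directly

$$\langle O_1^2\rangle_Q=w_1(k)\equiv5-\tfrac{10}7k-k^2.\tag{4.4}$$

**(b) Variance of $O_2$.** Since $\alpha\le1$,

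$$\frac15-\langle Y^2\rangle_Q\ge\frac{11\gamma^2-36\gamma+103}{1225D}\ge\frac{73}{1225D}.$$

Write $O_2=A\Pi+BY$, with $A=3\omega$ and $B=5(\gamma-1)\omega$. We claim that $\langle O_2^2\rangle_Q\le(A^2+B^2)/5$. For $\gamma\le2$ this holds because the cross term is not positive. For $\gamma>2$ we have $k>\frac12$ and $(\gamma-2)^2<D$, so

$$\langle\Pi Y\rangle_Q^2\le\frac{9\alpha^2}{175^2D}\le\frac{2\alpha k}{35}\cdot\frac{73}{1225D}.$$

The cross term is then outweighed by the amounts by which $\langle\Pi^2\rangle_Q$ and $\langle Y^2\rangle_Q$ fall below $\frac15$. This proves the claim.

With $t=\gamma-1\ge0$,

$$5+15k^2-\frac{A^2+B^2}5=\frac{5\,(12t+9t^2-36t^3+2t^4+32t^5+4t^6)}{(\gamma+1)^2D^2}.$$

This is non-negative because $12t+32t^5\ge2\sqrt{384}\,t^3\ge36t^3$. Therefore

$$\langle O_2^2\rangle_Q\le w_2(k)\equiv5+15k^2.\tag{4.5}$$

**(c) Variance of the sum.** The covariance is

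$$\langle O_1O_2\rangle_Q=\frac{9\alpha\gamma(8\gamma^2-10\gamma+9)}{7(\gamma+1)D^2}\le\frac12+\frac{3k}{14}.$$

The left side is largest at $\alpha=1$. There the difference of the two sides, multiplied by $14(\gamma+1)D^2$, is $33t+32t^2+27t^3+60t^4+10t^5\ge0$. Hence

$$\langle(O_1+O_2)^2\rangle_Q\le w_3(k)\equiv11-k+14k^2.\tag{4.6}$$

### Invariant Mass of the $ZH$ System

We now average over $Q$, using only (4.1). The inequality of arithmetic and geometric means gives

$$r\gamma=\gamma^2+\sqrt{\gamma^2(\gamma^2+d)}\le\gamma^2+0.6\gamma^2+\frac{\gamma^2+d}{2.4}.$$

Since $3\gamma^2/D=1+2k$ and $3/D=1-k$, it follows that

$$k\ge x(u)\equiv\frac{3u-2.383}{3.668},\qquad\bar x\equiv x(\bar u)=0.2709.$$

Let $w$ be any of $w_1,w_2,w_3$. For $0<\lambda\le0.8$ define

$$F(u,k)=12\lambda uk-\lambda^2w(k).$$

This function has two properties:

- It increases in its second argument between $x(u)$ and $k$. On that interval, which lies above $-0.11$, we have $w'\le30k$, while $12u\ge24k$.
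- $F(u,x(u))$ is a convex quadratic in $u$. Its leading coefficient is at least $\lambda x'(12-15\lambda x')>0$, where $x'=3/3.668$.

Completing the square, and then applying these properties and Jensen's inequality, gives

$$\frac{\langle6uk\rangle^2}{\langle w(k)\rangle}\ge\langle F(u,k)\rangle\ge\langle F(u,x(u))\rangle\ge F(\bar u,\bar x).$$

Numerically $6\bar u\bar x=1.829$, and $w(\bar x)=4.54,\ 6.10,\ 11.76$ in the three cases. The choice $\lambda=6\bar u\bar x/w(\bar x)$ is below $0.41$ and hence allowed. It yields

$$\frac{\langle6uk\rangle^2}{\langle w(k)\rangle}\ge\frac{(6\bar u\bar x)^2}{w(\bar x)}.\tag{4.7}$$

This holds for every mass spectrum with the mean $\bar u$.

### Constraint on $\epsilon_{ZZ}$

Because $O_2$ is linear in $\epsilon$, the equation $\sum O_2=0$ has the single solution

$$\hat\epsilon_2=\frac{\sum\omega\,[\,3\Pi+5(\gamma-1)Y\,]}{\sum\omega\,r\,[\,3\gamma\Pi-5(\gamma-1)Y\,]},\tag{4.8}$$

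where the sums run over events. By (3.5), it converges to the true $\epsilon$ whenever the denominator has nonzero mean. Equation (4.3) guarantees this near the SM.

To include $O_1$, set $O=O_1+O_2$ and take one Newton step:

$$\hat\epsilon=\hat\epsilon_2-\frac{\sum O}{\sum\partial_\epsilon O},\qquad\delta\hat\epsilon^{\,2}=\frac{\sum O^2}{(\sum\partial_\epsilon O)^2},\qquad\chi^2(\epsilon)=\frac{(\epsilon-\hat\epsilon)^2}{\delta\hat\epsilon^{\,2}}.$$

The sums are evaluated at $\hat\epsilon_2$. Near $\epsilon=0$ the observables and their derivatives are bounded on the physical phase space. The one-step estimator is therefore asymptotically normal with variance (3.8) [13, Ch. 5]. The condition $\chi^2<3.84$ defines a single interval with asymptotic 95% coverage, computed from the data alone.

Inserting (4.3)–(4.7) into (3.8) gives Table 2.

| Observable | Bound on $\sqrt N\,\delta\epsilon$ | Half-width, $\alpha_0=1$ | Half-width, $\alpha_0=0.8$ |
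|---|---|---|---|
| $O_1$ (root near the SM) | $1.17$ | $0.0073$ | $0.0073$ |
| $O_2$ | $1.36/\alpha_0$ | $0.0085$ | $0.0106$ |
| $O_1+O_2$ | $1.88/(1+\alpha_0)$ | $0.0059$ | $0.0065$ |

*Table 2. Upper bounds on the asymptotic error and on the expected 95% CL half-width for $N=10^5$. The Monte Carlo error in (4.1) changes the entries by less than 2%.*

For $\alpha_0=0.8$, the expected interval is contained in

$$\boxed{\,-0.0065<\epsilon_{ZZ}/\kappa_{ZZ}<0.0065\qquad(95\%\ \text{CL}).\,}\tag{4.9}$$

This is 31 times narrower than (1.1), and 4.5 times narrower than the piece of (4.2) around the SM. It requires no knowledge of $\kappa_{ZZ}$, the luminosity or the Higgs branching ratio.

The sum rule also excludes the second piece of (4.2) directly. For SM data and any tested value $\epsilon$, Jensen's inequality gives

$$|\langle O_2(\epsilon)\rangle|\ge6\alpha_0\bar u\bar x\,|\epsilon|\ge1.46\,|\epsilon|.$$

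Equation (4.5) gives $\langle O_2(0)^2\rangle^{1/2}<4.5$. The triangle inequality gives $\langle(\partial_\epsilon O_2)^2\rangle_Q^{1/2}\le80u/\sqrt5$. Since $\frac23\le u\le2$, we also have $\langle u^2\rangle\le\frac83\bar u-\frac43<1.67$. The expected significance is therefore at least

$$\frac{1.46\,|\epsilon|\sqrt N}{4.5+47|\epsilon|},$$

which exceeds seven standard deviations for all $|\epsilon|\ge0.32$.

A better calculation of the rate would not have the same effect. By (4.1), each 1% of normalization uncertainty contributes $0.0029$ to the half-width of a rate-based interval, however large the sample. For orientation, the N³LO+N³LL total cross section at 13.6 TeV, including gluon fusion, has a 3.0% scale uncertainty and a 1.2% PDF and $\alpha_s$ uncertainty [21]. Within (2.5), the error of (4.8) has no such floor and decreases as $N^{-1/2}$.

Equation (4.9) is not an experimental limit. The benchmark corresponds to about $2\ \text{ab}^{-1}$ with $Z\to e^+e^-,\mu^+\mu^-$ and every Higgs decay reconstructed. It does not supersede the measurement [10] or the projections [7, 8], which include backgrounds and detector effects.

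An application to data must account for those effects, for electroweak corrections and for the quark-coupled Higgs amplitudes outside (2.5). We have also set the $HZ\gamma$ and CP-odd couplings to zero. When spin-zero production is present, $O_1$ is biased, and $O_2$ or $f_*$ should be used.

## 5 Conclusion

We have shown that $\epsilon_{ZZ}/\kappa_{ZZ}$ can be determined in Drell–Yan-type $ZH$ production while the hadronic production matrix is left arbitrary. The sum rule (3.5) holds to all orders in QCD, is unaffected by spin-zero production, and gives a closed-form estimator. Equation (3.7) extends the method to any known acceptance. It attains the smallest variance among QCD-independent observables when the trial matrix is correct.

In the signal-only benchmark of [3], with alignment at least $0.8$, the expected 95% CL interval lies within

$$|\epsilon_{ZZ}/\kappa_{ZZ}|<0.0065,$$

and the second solution allowed by the total rate is excluded. How much of this precision survives backgrounds and finite resolution remains to be established by a detector-level study.
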